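\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cl}{cl}

\title{A Short Proof of the Cyclic Flat Characterization\\ of $\mL$-Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Byrne and Fulcher's characterization of the weighted lattice of cyclic flats of a polymatroid on a finite complemented modular lattice $\mL$. Their statement needs one correction, which we determine exactly. Their six axioms on a weighted lattice $\mZ\subseteq\mL$ always yield an $\mL$-polymatroid, and $\mZ$ is its lattice of cyclic flats if and only if no element of $\mZ$ covers the least element of $\mZ$ in $\mL$. This condition is automatic when the prescribed atomic weights are the ranks of the atoms.
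\end{abstract}

\tableofcontents

\section{Introduction}

A matroid can be recovered from its cyclic flats and their ranks, and the weighted lattices that occur in this way were characterized by Sims \cite{Sims} and by Bonin and de Mier \cite{BdM}. Csirmaz \cite{Cs} did the same for polymatroids, where the ranks of the singletons must also be recorded; Bonin, Chun and Fife \cite{BCF} gave another proof for integer polymatroids. Alfarano and Byrne \cite{AB} treated $q$-matroids.

Byrne and Fulcher \cite{BF} placed these results in a common setting, that of real-valued polymatroids on a finite complemented modular lattice $\mL$. Their data are a lattice $\mZ\subseteq\mL$, a weight $\lambda$ on $\mZ$, and a weight $f$ on the atoms of $\mL$. They extend $f$ to a function $\mu$ on $\mL$ and form a convolution $\rho$ of $\lambda$ with $\mu$. Their main theorem \cite[Theorem~5.6]{BF} asserts that, under six axioms, $(\mL,\rho)$ is an $\mL$-polymatroid whose lattice of cyclic flats is $\mZ$. The difficulty is that $\mu$ need be neither modular nor monotone. This difficulty is absent from the earlier results. It is also absent from the recent theorem of Alfarano and Degen \cite{AD}, which allows any finite modular lattice but concerns integer rank functions that grow by at most one along a cover.

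The proof in \cite{BF} reduces submodularity to intervals of length two, and settles that case by a long construction of compatible complements. It also uses a structure theory for $\mu$, obtained from the greedy algorithm and the decomposition of $\mL$ into projective geometries. We need none of these steps. The first axiom quickly gives
\[
\rho(X)\le\lambda(Z)+\mu(W)\qquad\text{whenever } Z\in\mZ \text{ and } X\le Z\vee W,
\]
where $W$ need not lie below $X$ or be a complement of anything. With this freedom, submodularity can be checked for an arbitrary pair of elements in a few lines. A single atom of largest weight then shows that a flat outside $\mZ$ is not cyclic. These are the new steps. The overall plan is that of \cite{Cs,BF}, and we point out the arguments taken from those papers as they occur.

As printed, \cite[Theorem~5.6]{BF} has counterexamples: the six axioms allow an element of $\mZ$ to cover $0_\mZ$ in $\mL$, and such an element is not cyclic (Example~\ref{ex:counter}). We prove that this is the only obstruction. Theorem~\ref{th:main} therefore establishes the statement of \cite{BF} in every case in which it is true.

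Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cyc} contains the facts about cyclic flats that we need, mostly for the necessity of the axioms. Section~\ref{sec:main} proves both directions of the characterization. In Section~\ref{sec:final} we compare the correction with Csirmaz's axioms and deduce the cryptomorphism.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\mL$ is a finite complemented modular lattice with least element $\zero$, greatest element $\one$ and height function $\h$. The notation $H\lessdot X$ always means that $X$ covers $H$ in $\mL$. We use only the following textbook facts \cite{Bir}: every interval of $\mL$ is complemented, every element is a join of atoms, and $\mL$ is graded, with
\begin{equation}\label{eq:height}
\h(A)+\h(B)=\h(A\vee B)+\h(A\wedge B)\qquad\text{for all }A,B\in\mL.
\end{equation}

\begin{definition}
Let $X,Z\in\mL$. A \emph{basis} of $X$ is a set of $\h(X)$ atoms with join $X$. We write $\R(X,Z)$ for the non-empty set of complements of $X\wedge Z$ in $[\zero,X]$. By the modular law,
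\[
\R(X,Z)=\{U\le X:\ U\wedge Z=\zero,\ X\le Z\vee U\}.
\]
\end{definition}

If $H\lessdot X$, then $\R(X,H)$ consists of the atoms below $X$ that are not below $H$.

\begin{lemma}\label{lem:lattice}
Let $X,Z\in\mL$.
\begin{enumerate}
\item If $V\le X$ and $V\wedge Z=\zero$, then $V\le U$ for some $U\in\R(X,Z)$.
\item Any set $S$ of atoms with join $W$ contains a basis of some $U\in\R(Z\vee W,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $T\in\R(X,Z\vee V)$ and put $U=V\vee T$. Then $X\le Z\vee U$ and $\h(Z\vee U)=\h(Z)+\h(V)+\h(T)=\h(Z)+\h(U)$, so $U\wedge Z=\zero$.

For (2), run through $S$, keeping an atom if it is not below the join of $Z$ and the atoms already kept. If $k$ atoms are kept and $U$ is their join, then $Z\vee U=Z\vee W$ has height $\h(Z)+k$. Since $\h(U)\le k$, equation \eqref{eq:height} gives $\h(U)=k$ and $U\wedge Z=\zero$.
\end{proof}

Taking $Z=\zero$ in (2) shows that every set of atoms contains a basis of its join.

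\begin{definition}[\cite{BF}]
Given a non-negative real function $f$ on the atoms of $\mL$, let $\mu(X)$ be the minimum of $\sum_{a\in\beta}f(a)$ over the bases $\beta$ of $X$. We call $\mu$ \emph{weakly decomposable} on $[\zero,U]$ if each $V\le U$ has some $W\in\R(U,V)$ with $\mu(U)=\mu(V)+\mu(W)$.
\end{definition}

The union of a basis of $V$ and a basis of $W$ contains a basis of $V\vee W$. Hence
\begin{equation}\label{eq:subadd}
\mu(V\vee W)\le\mu(V)+\mu(W)\qquad\text{for all }V,W\in\mL.
\end{equation}

\begin{definition}[\cite{BF}]
A pair $(\mL,r)$ is an \emph{$\mL$-polymatroid} if $r:\mL\to\mathbb{R}$ is non-decreasing, $r(\zero)=0$, and $r(A\vee B)+r(A\wedge B)\le r(A)+r(B)$ for all $A,B$. An element $X$ is a \emph{flat} if $r(Y)>r(X)$ for all $Y>X$. It is \emph{cyclic} if, for each $H\lessdot X$, either $r(H)=r(X)$ or $r(X)-r(H)<r(a)$ for some $a\in\R(X,H)$.
\end{definition}

\section{Cyclic Flats and Tight Covers}\label{sec:cyc}

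In this section $(\mL,r)$ is an $\mL$-polymatroid, and $\mu$ is defined by the weights $f(a)=r(a)$. The material is essentially that of \cite[Lemma~1]{Cs} and \cite[Section~4]{BF}; we include direct proofs. By submodularity $r\le\mu$, and so
\begin{equation}\label{eq:rupper}
r(X)\le r(Z)+\mu(U)\qquad\text{whenever }X\le Z\vee U.
\end{equation}

\begin{definition}
A cover $H\lessdot X$ is \emph{tight} if $r(X)-r(H)=r(a)>0$ for all $a\in\R(X,H)$.
\end{definition}

The inequality $r(X)-r(H)\le r(a)$ always holds for such $a$. Thus $X$ is cyclic if and only if no cover $H\lessdot X$ is tight.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $F$ is a flat, $A\le F\wedge B$ and $r(A)=r(B)$, then $B\le F$.
\item If $F$ is a flat and $H\lessdot F$ is tight, then $H$ is a flat.
\item If $H\lessdot X$ is tight, $Y\le X$ and $Y\nleq H$, then $Y\wedge H\lessdot Y$ is a tight cover.
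\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $r(F\vee B)\le r(F)+r(B)-r(A)=r(F)$, so $F\vee B=F$. In (2), any $B>H$ with $r(B)=r(H)$ would equal $F$ by (1), whereas $r(F)>r(H)$. In (3) we have $Y\vee H=X$, so $Y\wedge H\lessdot Y$ by \eqref{eq:height}. Each $a\in\R(Y,Y\wedge H)$ lies in $\R(X,H)$, and hence
\[
0<r(a)=r(X)-r(H)\le r(Y)-r(Y\wedge H)\le r(a).\qedhere
\]
\end{proof}

A maximal element above $X$ of rank $r(X)$ is a flat. By (1) it is the least flat above $X$, and we denote it by $\cl(X)$. Part (1) also shows that the meet of two flats is a flat.

\begin{lemma}\label{lem:cyc}
There is a greatest cyclic element $C=\cyc(X)$ below any $X\in\mL$, and $C$ is a flat if $X$ is. For each $U\in\R(X,C)$, we have $r(X)=r(C)+\mu(U)$, and $\mu$ is weakly decomposable on $[\zero,U]$.
\end{lemma}

\begin{proof}
Descend from $X$ along tight covers for as long as possible. This gives a chain $C=X_0\lessdot\dots\lessdot X_k=X$ with $C$ cyclic. By Lemma~\ref{lem:basic}(3), a cyclic element below $X_i$ is below $X_{i-1}$, so $C$ is the greatest one. By Lemma~\ref{lem:basic}(2), $C$ is a flat if $X$ is.

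Let $V\le U\in\R(X,C)$. Since $X_i=C\vee(U\wedge X_i)$, we may choose an atom $a_i\in\R(X_i,X_{i-1})$ below $U$, and we choose it below $V$ whenever possible. Each step of the chains $(U\wedge X_i)_i$ and $(V\wedge X_i)_i$ raises the height by at most one, so each proper step is made by joining $a_i$. Thus $U$ is the join of all the $a_i$, and $V$ is the join of those below $V$. As $\h(U)=k$, the join $W$ of the other $a_i$ lies in $\R(U,V)$. Finally,
\[
r(X)\le r(C)+\mu(U)\le r(C)+\mu(V)+\mu(W)\le r(C)+\sum_{i=1}^k r(a_i)=r(X),
\]
so equality holds throughout.
\end{proof}

\section{Characterizing the Lattice of Cyclic Flats}\label{sec:main}

\begin{notation}
Let $\mZ\subseteq\mL$ be a lattice under the order of $\mL$. Its operations $\wedge_\mZ,\vee_\mZ$ and its least element $0_\mZ$ may differ from those of $\mL$. Let $\lambda$ and $f$ be non-negative real functions on $\mZ$ and on the atoms of $\mL$, respectively. Define $\mu$ from $f$, and put
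\[
\rho(X)=\min\{\lambda(Z)+\mu(U):\ Z\in\mZ,\ U\in\R(X,Z)\}.
\]
We call $Z\in\mZ$ a \emph{witness} for $X$ if, for every $U\in\R(X,Z)$, we have $\rho(X)=\lambda(Z)+\mu(U)$ and $\mu$ is weakly decomposable on $[\zero,U]$.
\end{notation}

\begin{definition}[{\cite[Definition~5.4]{BF}}]
The \emph{cyclic flat axioms} for $(\mZ,\lambda,f)$ are as follows, where $Z_1,Z_2$ range over $\mZ$.
\begin{description}
\item[\rm(Z1)] Every $X\in\mL$ has a witness.
\item[\rm(Z2)] If $V\le Z_1\wedge Z_2$ and $V\wedge(Z_1\wedge_\mZ Z_2)=\zero$, then
\[
\lambda(Z_1\wedge_\mZ Z_2)+\lambda(Z_1\vee_\mZ Z_2)+\mu(V)\le\lambda(Z_1)+\lambda(Z_2).
\]
\item[\rm(Z3)] If $Z_1\le Z_2$ and $U\in\R(Z_2,Z_1)$, then $\lambda(Z_2)\le\lambda(Z_1)+\mu(U)$.
\item[\rm(Z4)] If $Z_1\le H\lessdot Z_2$, then there are $U\in\R(H,Z_1)$ and $a\in\R(Z_2,H)$ with
\[
0<\lambda(Z_2)-\lambda(Z_1)<\mu(U)+f(a).
\]
\item[\rm(Z5)] $\lambda(0_\mZ)=0$.
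\item[\rm(Z6)] $f(a)>0$ for every atom $a\nleq 0_\mZ$.
\end{description}
\end{definition}

\begin{remark}
In \cite{BF}, the function $\rho$ and the axioms are written using the elements $X\wedge Z^c$, where $Z^c$ is a complement of $Z$ in $\mL$ with $X=(X\wedge Z)\vee(X\wedge Z^c)$; this equation is automatic if $Z\le X$. Such elements lie in $\R(X,Z)$. Conversely, each $U\in\R(X,Z)$ lies below some $Z^c\in\R(\one,Z)$ by Lemma~\ref{lem:lattice}(1), and then $X\wedge Z^c=(U\vee(X\wedge Z))\wedge Z^c=U$. By the same lemma, the elements $V$ in (Z2) are exactly the elements $A\wedge Z_1\wedge Z_2\wedge(Z_1\wedge_\mZ Z_2)^c$ with $A\in\mL$. So we have changed only the notation.
\end{remark}

We will also need a condition that does not appear in \cite{BF}.
\begin{description}
\item[\rm(Z7)] No element of $\mZ$ covers $0_\mZ$ in $\mL$.
\end{description}

We deal first with necessity, which for (Z1)--(Z6) is \cite[Proposition~5.5]{BF}.

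\begin{proposition}\label{prop:necessary}
The cyclic flats of an $\mL$-polymatroid $(\mL,r)$ form a lattice $\mZ$. If $\lambda$ and $f$ are the restrictions of $r$, then $\rho=r$ and (Z1)--(Z7) hold.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cyc}, two cyclic flats $Z_1,Z_2$ have meet $M=\cyc(Z_1\wedge Z_2)$ and join $J=\cyc(\cl(Z_1\vee Z_2))$ in $\mZ$. As $Z_1\vee Z_2\le J\le\cl(Z_1\vee Z_2)$, we have $r(J)=r(Z_1\vee Z_2)$. An element $V$ as in (Z2) lies below some $U\in\R(Z_1\wedge Z_2,M)$, and Lemma~\ref{lem:cyc} gives $\mu(V)\le\mu(U)=r(Z_1\wedge Z_2)-r(M)$. So (Z2) follows from submodularity.

Inequality \eqref{eq:rupper} gives (Z3) and $r\le\rho$. For $X\in\mL$, let $Z=\cyc(\cl(X))\in\mZ$. Since $X\vee Z\le\cl(X)$, we have $r(X\vee Z)=r(X)$ and $\cyc(X\vee Z)=Z$. Also $\R(X,Z)\subseteq\R(X\vee Z,Z)$. Lemma~\ref{lem:cyc}, applied to $X\vee Z$, now shows that $\rho(X)=r(X)$ and that $Z$ is a witness for $X$. This is (Z1).

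The least flat $\cl(\zero)$ has rank zero, so it is cyclic and equals $0_\mZ$. By Lemma~\ref{lem:basic}(1), it lies above every atom of rank zero. This gives (Z5) and (Z6). If $0_\mZ\lessdot X$ and $a\in\R(X,0_\mZ)$, then $0<r(a)\le r(X)\le r(a)$. So this cover is tight, which gives (Z7).

Finally, let $Z_1\le H\lessdot Z_2$. Then $r(Z_1)<r(Z_2)$, as $Z_1$ is a flat. The cover $H\lessdot Z_2$ is not tight, so by (Z6) some $a\in\R(Z_2,H)$ has $r(Z_2)<r(H)+r(a)$. Bounding $r(H)$ by \eqref{eq:rupper} gives (Z4).
\end{proof}

The main result is the converse.

\begin{theorem}\label{th:main}
Let $(\mZ,\lambda,f)$ satisfy (Z1)--(Z6). Then $(\mL,\rho)$ is an $\mL$-polymatroid, each $Z\in\mZ$ is a flat of rank $\lambda(Z)$, and every cyclic flat belongs to $\mZ$. Moreover, $\mZ$ is the lattice of cyclic flats of $(\mL,\rho)$ if and only if (Z7) holds.
\end{theorem}

We assume (Z1)--(Z6) until the theorem is proved. The proof rests on the next lemma.

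\begin{lemma}\label{lem:key}
Let $X\in\mL$ and $Z\in\mZ$.
\begin{enumerate}
\item Suppose that $Z$ is a witness for $X$, and let $V\le X$ satisfy $V\wedge Z=\zero$. Then there is $W\le X$ with
\[
X\le Z\vee V\vee W\qquad\text{and}\qquad\rho(X)=\lambda(Z)+\mu(V)+\mu(W).
\]
\item The function $\rho$ is non-decreasing.
\item If $W\in\mL$ and $X\le Z\vee W$, then $\rho(X)\le\lambda(Z)+\mu(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $V$ to $U\in\R(X,Z)$ and use weak decomposability on $[\zero,U]$. For (2), let $Y\le X$, let $Z$ be a witness for $X$, and let $V\in\R(Y,Z)$. Then $\rho(Y)\le\lambda(Z)+\mu(V)\le\rho(X)$ by (1). For (3), apply Lemma~\ref{lem:lattice}(2) to a basis of $W$ of least weight. This gives $U\in\R(Z\vee W,Z)$ with $\mu(U)\le\mu(W)$, and $\rho(X)\le\rho(Z\vee W)\le\lambda(Z)+\mu(U)$ by (2).
\end{proof}

Taking $Z=0_\mZ$ and $W=X$ in (3), we obtain $0\le\rho\le\mu$ from (Z5).

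\begin{lemma}\label{lem:submod}
The pair $(\mL,\rho)$ is an $\mL$-polymatroid.
\end{lemma}

\begin{proof}
Only submodularity remains. Let $X_1,X_2$ have witnesses $Z_1,Z_2$, and put $Y=X_1\wedge X_2$, $M=Z_1\wedge_\mZ Z_2$ and $J=Z_1\vee_\mZ Z_2$. As in \cite{BF}, we split $Y$ first along $Z_1$ and then along $Z_2$. Choose
\[
V_1\in\R(Y,Z_1),\qquad V_2\in\R(Y\wedge Z_1,Z_2),\qquad V_0\in\R(Z_1\wedge Z_2,M).
\]
Then
\[
Y=(Y\wedge Z_1\wedge Z_2)\vee V_2\vee V_1\le M\vee V_0\vee V_1\vee V_2.
\]
For $i=1,2$, Lemma~\ref{lem:key}(1) gives $W_i$ with $X_i\le Z_i\vee V_i\vee W_i$ and $\rho(X_i)=\lambda(Z_i)+\mu(V_i)+\mu(W_i)$. Since $V_2\le Z_1$, we have $X_2\le J\vee W_2$. Since $V_1\le X_2$, it follows that
\[
X_1\vee X_2\le J\vee W_1\vee W_2.
\]
Now Lemma~\ref{lem:key}(3) and \eqref{eq:subadd}, followed by (Z2), give
\begin{align*}
\rho(Y)+\rho(X_1\vee X_2)
&\le\lambda(M)+\lambda(J)+\mu(V_0)+\sum_{i=1}^2\bigl(\mu(V_i)+\mu(W_i)\bigr)\\
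&\le\sum_{i=1}^2\bigl(\lambda(Z_i)+\mu(V_i)+\mu(W_i)\bigr)=\rho(X_1)+\rho(X_2).\qedhere
\end{align*}
\end{proof}

From here on, flats and tight covers are those of $(\mL,\rho)$. The way in which (Z2) and (Z3) are added in the next proof comes from \cite[Section~4]{Cs} and \cite[Lemma~5.10]{BF}.

\begin{lemma}\label{lem:flat}
Each $Z\in\mZ$ is a flat, and $\rho(Z)=\lambda(Z)$.
\end{lemma}

\begin{proof}
Let $X\ge Z$ have witness $Z'$, and put $M=Z\wedge_\mZ Z'$ and $J=Z\vee_\mZ Z'$. Choose $V\in\R(Z,Z')$ and $V_0\in\R(Z\wedge Z',M)$. Then $Z=M\vee V_0\vee V$ and $\h(Z)=\h(M)+\h(V_0)+\h(V)$, so $V_0\vee V\in\R(Z,M)$. By (Z3), \eqref{eq:subadd} and (Z2),
\[
\lambda(Z)\le\lambda(M)+\mu(V_0)+\mu(V),\qquad
\lambda(M)+\lambda(J)+\mu(V_0)\le\lambda(Z)+\lambda(Z').
\]
Adding gives $\lambda(J)\le\lambda(Z')+\mu(V)$. Hence Lemma~\ref{lem:key}(1) provides $W$ with
\[
X\le J\vee W\qquad\text{and}\qquad\rho(X)\ge\lambda(J)+\mu(W).
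\]
By (Z4), $\lambda$ is strictly increasing. So $\rho(X)\ge\lambda(Z)$, and equality forces $J=Z$ and $\mu(W)=0$. In that case $W\le 0_\mZ$ by (Z6), and so $X=Z$. As $\rho(Z)\le\lambda(Z)$ by definition, both claims follow.
\end{proof}

\begin{lemma}\label{lem:outside}
A witness $Z$ for a flat $F$ satisfies $Z\le F$. If $F$ is cyclic, then $Z=F$.
\end{lemma}

\begin{proof}
For $U\in\R(F,Z)$, Lemma~\ref{lem:key}(3) gives $\rho(F\vee Z)\le\lambda(Z)+\mu(U)=\rho(F)$, so $Z\le F$.

Suppose that $Z<F$. Among the atoms below $F$ and not below $Z$, choose $a$ with $f(a)$ largest. By (Z6), $f(a)>0$. Take $W$ from Lemma~\ref{lem:key}(1) with $X=F$ and $V=a$, and put $H=Z\vee W$. Then $F=H\vee a$ and $\rho(H)\le\lambda(Z)+\mu(W)=\rho(F)-f(a)$, so $H\lessdot F$. Every $b\in\R(F,H)$ satisfies
\[
\rho(F)-\rho(H)\le\rho(b)\le f(b)\le f(a)\le\rho(F)-\rho(H).
\]
Thus $H\lessdot F$ is tight, and $F$ is not cyclic.
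\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertions are Lemmas~\ref{lem:submod}--\ref{lem:outside}, and (Z7) is necessary by Proposition~\ref{prop:necessary}. It remains to show that (Z7) fails if some $Z\in\mZ$ has a tight cover $H\lessdot Z$.

By Lemma~\ref{lem:basic}(2), $H$ is a flat, so it has a witness $Z'\le H$. Axiom (Z4) gives $U\in\R(H,Z')$ and $a\in\R(Z,H)$ with
\[
\rho(a)=\rho(Z)-\rho(H)=\lambda(Z)-\lambda(Z')-\mu(U)<f(a).
\]
The minimum defining $\rho(a)$ is therefore attained at some $A\in\mZ$ with $a\le A$, and $\rho(a)=\lambda(A)=\rho(A)$. By Lemma~\ref{lem:basic}(1), $A\le Z$. By Lemma~\ref{lem:basic}(3), $A\wedge H\lessdot A$ is tight, so $\rho(A\wedge H)=\rho(A)-\rho(a)=0$. Since $0_\mZ$ is a flat below $A\wedge H$, we get $0_\mZ=A\wedge H\lessdot A$, and (Z7) fails.
\end{proof}

The following example shows that (Z7) does not follow from the other axioms.

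\begin{example}\label{ex:counter}
Let $p$ be any atom of $\mL$. Take $\mZ=\{\zero,p\}$ with $\lambda(\zero)=0$ and $\lambda(p)=1$, and give every atom weight $2$. Then $\mu=2\h$, so (Z1) follows from \eqref{eq:height}. Axiom (Z2) holds because $\mZ$ is a chain, (Z3) and (Z4) reduce to $0<1<2$, and (Z5) and (Z6) are clear. But $\rho(p)=1$, so $\zero\lessdot p$ is tight and $p$ is not cyclic.

This contradicts \cite[Theorem~5.6]{BF} as printed. The gap is in the last step of the proof of \cite[Lemma~5.15]{BF}. There (Z4) yields $\rho(Z)-\rho(H)<f(a)$, whereas cyclicity requires $\rho(Z)-\rho(H)<\rho(a)$.
\end{example}

\section{Final Comments}\label{sec:final}

Example~\ref{ex:counter} is possible because (Z1)--(Z6) do not force $\rho$ to agree with $f$ on atoms. For Boolean lattices, Csirmaz \cite[Section~3.1]{Cs} secures this agreement by a separate axiom, which in our notation reads as follows.
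\begin{description}
\item[\rm(Z7$'$)] $f(a)\le\lambda(Z)$ for every $Z\in\mZ$ and every atom $a\le Z$.
\end{description}
Adding it to the axioms of \cite{BF} gives the cryptomorphism in its usual form.

\begin{corollary}
Assign to each $\mL$-polymatroid its lattice of cyclic flats, their ranks, and the ranks of the atoms. This is a bijection onto the set of triples $(\mZ,\lambda,f)$ that satisfy (Z1)--(Z6) and (Z7$'$). Its inverse sends $(\mZ,\lambda,f)$ to $(\mL,\rho)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:necessary} and monotonicity, the triple of an $\mL$-polymatroid $(\mL,r)$ satisfies these axioms and has $\rho=r$. Conversely, let a triple satisfy them. If $0_\mZ\lessdot A\in\mZ$, then (Z4) and (Z5) give an atom $a\le A$ with $\lambda(A)<f(a)$, contrary to (Z7$'$). So (Z7) holds, and by Theorem~\ref{th:main} the weighted lattice of cyclic flats of $(\mL,\rho)$ is $(\mZ,\lambda)$. For an atom $a$, every term in the minimum defining $\rho(a)$ is at least $f(a)$, by (Z7$'$). Since $\rho\le\mu$, we conclude that $\rho(a)=f(a)$.
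\end{proof}

\begin{remark}
No extra axiom is needed in \cite{AB,AD,BdM}. There $\lambda$ is integer-valued and satisfies $0<\lambda(Z_2)-\lambda(Z_1)<\h(Z_2)-\h(Z_1)$ whenever $Z_1<Z_2$, which already implies (Z7).
\end{remark}

\end{document}
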